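\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Rel}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Tensile strength of heterogeneous lattices:\\ a logarithmic size effect in stochastic particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain with random bonds breaks at its weakest bond. In higher dimensions a broken bond passes its load on to its neighbours, and it has been predicted since the 1980s that the strength of a sample of side length $L$ then decays only logarithmically in $L$. We prove such a law in every dimension $d\ge2$.

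For a lattice of brittle bonds with independent strengths (the random fuse model), we consider the smallest load at which a cascade of ruptures can sever the sample. This load is of order $(\log L)^{-1/(2(d-1))}$ if very weak bonds are sufficiently rare. It lies between two negative powers of $\log L$ for every Weibull distribution. The lower bounds hold for every order of rupture. For a layer of random Lennard-Jones bonds that attaches an elastic body to a substrate, the same threshold separates existence from non-existence of unbroken equilibria, however frequent weak or missing bonds are. The main tool is an isoperimetric inequality for the energy released by an arbitrary set of broken bonds.
\end{abstract}

\tableofcontents

\section{Introduction}

This article determines the load that a large heterogeneous lattice can carry. Its starting point is the work of Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper \cite{LNSS} on chains with random Lennard-Jones bonds, which they also regard as toy models for higher dimensions. Their $\Gamma$-limit describes the response to compression. It does not resolve the onset of fracture, since cracks cost no energy at that scale. For nearest neighbour chains, Lauerbach and Schl\"omerkemper \cite{LS} then showed that fracture is governed by the weakest bond. We ask what replaces the weakest bond when $d\ge2$.

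We consider a cubic lattice of side length $L$, with real-valued displacements as in \cite{LNSS}, under a mean strain $\sigma$. Each bond $e$ breaks when its force reaches a random strength $\tau_e$. To fix ideas, let the strengths be independent with the Weibull distribution $\PP(\tau\le t)=1-e^{-t^\kappa}$. Two familiar principles predict power laws. The first bond breaks at $\sigma\approx L^{-d/\kappa}$, and for $d=1$ this is the strength. Global energy minimization, which underlies the $\Gamma$-convergence approach to fracture, prefers a severed sample as soon as $\sigma\gg L^{-1/2}$.

Neither principle gives the strength when $d\ge2$. Let $\sigma_L$ be the smallest load at which the sample can be severed by breaking overloaded bonds one after another. Theorem~\ref{thm:bulk} shows that, almost surely for large $L$,
\begin{equation}\label{law}
 c\,(\log L)^{-\frac1{2(d-1)}}\le\sigma_L\le C\,(\log L)^{-\frac1{2(d-1)}}
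\end{equation}
if $\kappa>12d$. For every $\kappa>0$ it gives the same upper bound, and a lower bound whose exponent differs by $6/\kappa$. Theorem~\ref{thm:interface} proves the law \eqref{law} for an interface of Lennard-Jones bonds. There it holds for all $\kappa$, and also for diluted interfaces.

The exponent has a simple explanation. By Griffith's criterion \cite{Griffith}, a flaw of diameter $\ell$ becomes unstable when $\sigma^2\ell\approx1$. Such a flaw has probability about $\exp(-c\ell^{d-1})$, so the largest flaw has $\ell^{d-1}\approx\log L$. The difficulty is that the flaws are created by the load. They need not be flat or connected, and they interact through a kernel that is not summable. Moreover, breaking a bond can raise or lower the force in another one.

The paper is organized as follows. Section~\ref{sec:model} introduces the two models and Section~\ref{sec:main} states the results. Section~\ref{sec:release} collects the deterministic estimates. The central one, Proposition~\ref{prop:release}, says that only the large connected parts of a set of broken bonds can release much energy. Such parts have bounded entropy per bond, so they cannot consist mainly of weak bonds unless their total size is $O(\log L)$. Proposition~\ref{prop:local} separates a cluster of broken bonds from the rest of the sample. For the upper bound we slide a self-sustaining crack, found by energy minimization, across a plane. Section~\ref{sec:proofs} contains the proofs, and the appendix lists the standard facts used.

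We turn to related work. Variational limits of brittle chains are derived in \cite{BLO,LS}, and Griffith's energy is obtained from a planar lattice in \cite{FS}. These results concern global minimizers. The random fuse model is due to de Arcangelis, Redner and Herrmann \cite{ARH}. The logarithmic size effect, the exponent $1/(2(d-1))$ for crack-like flaws, and a double exponential strength distribution go back to the heuristic arguments of Duxbury, Leath and Beale \cite{DLB} for diluted lattices. See \cite{Kahng,SZS} for continuously distributed strengths and \cite{ANZ} for a survey. Rigorous logarithmic laws are known for one-dimensional fibre bundles with a prescribed local load-sharing rule \cite{KP}. We are not aware of an earlier proof in which the load is redistributed by the equilibrium equations. Three ideas below are borrowed. Stopping at the first large cluster comes from bootstrap percolation \cite{AL}. The use of level sets in the presence of a small jump set follows \cite{DCL}. Sliding is a discrete form of the method in \cite{BN}.

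\section{Discrete model -- stochastic brittle and Lennard-Jones bonds}\label{sec:model}

Throughout, $d\ge2$ and $L$ is a large even integer. We write $x=(x',x_d)$. The constants $c,C>0$ may change from line to line. They depend only on $d$, on the distribution of the strengths and on the potential $J$ below.

\subsection{Bond potentials}

A \emph{brittle} bond of strength $\tau\ge0$ has energy $t^2/2$ at elongation $t$. It can break once $|t|\ge\tau$, and afterwards it carries no force. This is the truncated parabola commonly used in place of a Lennard-Jones potential. We also treat smooth potentials.

\begin{definition}
A function $J\in C^1([0,\infty))$ is of \emph{Lennard-Jones type} if $J'$ is Lipschitz continuous and, for some $c_0,C_0>0$,
\begin{itemize}
\item[(LJ1)] $J'(t)\ge c_0t$ for $0\le t\le1$,
\item[(LJ2)] $0\le J'(t)\le C_0\min\{t,t^{-2}\}$ for $t>0$.
\end{itemize}
The corresponding bond of strength $\tau$ has energy $\tau^2J(t/\tau)$. It is absent if $\tau=0$.
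\end{definition}

The classical example is $J(t)=(1+t)^{-12}-2(1+t)^{-6}$.

\subsection{Random setting}

\begin{assumption}\label{ass}
The strengths are independent and identically distributed. Their distribution function $F(t)=\PP(\tau\le t)$ satisfies
\begin{itemize}
\item[(R1)] $F(0)<1$ and $\mathbb E[\tau^{8d}]<\infty$,
\item[(R2)] $\int_0^1t^{2d-3}|\log F(t)|\,dt<\infty$.
\end{itemize}
\end{assumption}

Condition (R2) says that arbitrarily weak bonds occur and are not extremely rare. It holds for Weibull and uniform distributions, and whenever $F(0)>0$. For the bulk model we also use, for some $\kappa>0$,
\begin{itemize}
\item[(R3)] $F(t)\le Ct^\kappa$ for all $t>0$.
\end{itemize}

\subsection{Energy and strength}

\emph{The bulk model.} All nearest neighbour bonds of the torus $(\Z/L\Z)^d$ are brittle. For a bond $e=(x,x+\mathbf e_i)$ let $\nabla_eu=u(x+\mathbf e_i)-u(x)$. Let $\xi_e=1$ if $i=d$ and $\xi_e=0$ otherwise. Given a set $\Gamma$ of broken bonds, let $u$ minimize $\sum_{e\notin\Gamma}(\xi_e+\nabla_eu)^2$ among periodic functions, and put
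\[
 j^\Gamma_e=\xi_e+\nabla_eu\quad(e\notin\Gamma),\qquad j^\Gamma_e=0\quad(e\in\Gamma).
\]
At mean strain $\sigma$ the forces are $\sigma j^\Gamma$. The \emph{stiffness} is $S(\Gamma)=L^{-d}\|j^\Gamma\|_2^2$, so that $S(\emptyset)=1$. The set $\Gamma$ \emph{severs} the sample if $S(\Gamma)=0$.

\begin{definition}
A \emph{cascade at load $\sigma$} is a sequence of distinct bonds $e_1,\dots,e_T$ such that
\[
 \sigma\,|j^{\Gamma_{t-1}}_{e_t}|\ge\tau_{e_t}\quad\text{for }t=1,\dots,T,\qquad\text{where }\Gamma_t=\{e_1,\dots,e_t\}.
\]
The \emph{strength} $\sigma_L$ is the smallest load at which some cascade severs the sample.
\end{definition}

The Griffith energy $\frac12\sigma^2\|j^\Gamma\|_2^2+\frac12\sum_\Gamma\tau_e^2$ does not increase along a cascade. The definition covers all loading histories that stay below $\sigma$. In particular it covers the usual \emph{hottest-bond rule}, which always breaks the bond with the largest ratio $|j_e|/\tau_e$. The peak load under that rule is therefore at least $\sigma_L$.

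\medskip
\emph{The interface model.} Let $H=(\Z/L\Z)^{d-1}\times\{1,\dots,L/2\}$ be an elastic block with bottom layer $P$ and top layer $P^*$. The top is pulled. Each $x\in P$ is attached to a rigid substrate by a bond of Lennard-Jones type. The energy of $U:H\to[0,\infty)$ is
\[
 \frac12\sum_{\{x,y\}\subset H,\ x\sim y}(U(x)-U(y))^2+\sum_{x\in P^*}\Big(U(x)-\frac{\sigma L}2\Big)^2+\sum_{x\in P}\tau_x^2J\Big(\frac{U(x)}{\tau_x}\Big).
\]
Put $\Delta_HU(x)=\sum_{y\in H,\,y\sim x}(U(y)-U(x))$ and $\A=-\Delta_H+2\cdot\one_{P^*}$. An \emph{equilibrium} is a nonnegative solution of
\begin{equation}\label{equil}
 \A U+\one_Pf=\sigma L\,\one_{P^*},\qquad f_x=\tau_xJ'(U(x)/\tau_x).
\end{equation}

\section{Size effect -- the main results}\label{sec:main}

We set $\alpha=\frac1{2(d-1)}$. Two bonds are \emph{adjacent} if they lie on a common unit square. The word \emph{component} refers to this relation.

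\begin{theorem}\label{thm:bulk}
Let Assumption~\ref{ass} and (R3) hold.
\begin{itemize}
\item[(i)] If $\kappa>12d$, then almost surely, for all large $L$,
\[ c(\log L)^{-\alpha}\le\sigma_L\le C(\log L)^{-\alpha}.\]
\item[(ii)] For every $\kappa>0$, almost surely, for all large $L$,
\[ c(\log L)^{-\alpha-6/\kappa}\le\sigma_L\le C(\log L)^{-\alpha}.\]
\item[(iii)] If $\kappa>12d$ and $\tau$ is bounded, then for all small $\sigma$ and all $L\ge\sigma^{-18d}$,
\[ 1-\exp\big(-L^de^{-C\sigma^{-2(d-1)}}\big)\le\PP(\sigma_L\le\sigma)\le L^de^{-c\sigma^{-2(d-1)}}.\]
\end{itemize}
At loads below the lower bounds in (i) and (ii), every cascade produces only components with at most $C(\log L)^2$ bonds, and the stiffness stays above $1-C(\log L)^{-3}$.
\end{theorem}

Part (iii) is the form of the strength distribution predicted in \cite{DLB}, up to the constants in the exponents. For an interface, neither (R3) nor a choice of the order of rupture is needed.

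\begin{theorem}\label{thm:interface}
Let Assumption~\ref{ass} hold and let $J$ be of Lennard-Jones type. Almost surely, the following is true for all large $L$.
\begin{itemize}
\item[(i)] If $\sigma\le c(\log L)^{-\alpha}$, there is an equilibrium with $\max_PU\le C\sigma(\log L)^{1/(d-1)}$.
\item[(ii)] If $\sigma\ge C(\log L)^{-\alpha}$, every equilibrium satisfies $\min_PU\ge c\sigma L$.
\item[(iii)] Consider the bulk model in which only the bonds of one cross-section normal to $\mathbf e_d$ can break. At the loads in (i), no cascade severs the sample. At the loads in (ii), every cascade that cannot be continued severs it.
\end{itemize}
\end{theorem}

\begin{remark}
The results have the following limits. In the bulk, the upper bound concerns the most dangerous order of rupture. For the hottest-bond rule we obtain the lower bounds in the bulk, and both bounds on an interface. The number $12d$ is not optimized, and for smaller $\kappa$ we do not identify the bulk exponent. Diluted lattices are covered by the bulk upper bound, which does not use (R3), but not by the bulk lower bound. Vector-valued displacements are not treated.
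\end{remark}

\section{Energy released by a crack}\label{sec:release}

All statements in this section are deterministic.

\subsection{Cracks in the bulk}

A field $z$ on the bonds is \emph{divergence free} if $\langle z,\nabla u\rangle=0$ for all finitely supported $u$. Let $K$ and $K_L$ be the orthogonal projections onto the divergence free fields in $\ell^2$, on $\Z^d$ and on the torus respectively. On the torus $\xi$ and $j^\Gamma$ are divergence free. Applying $K_L$ to $\xi-j^\Gamma=\one_\Gamma(\xi+\nabla u)-\nabla u$ gives
\begin{equation}\label{dipole}
 j^\Gamma=\xi-K_L\mu\quad\text{for some $\mu$ supported in }\Gamma.
\end{equation}

Now let $\Gamma$ be a finite set of bonds of $\Z^d$, and let $\K_\Gamma=\{K\mu:\operatorname{supp}\mu\subset\Gamma\}$. A \emph{contour} is the set $\partial W$ of bonds leaving a finite set $W$ such that $W$ and its complement are connected. A field on $\Gamma$, extended by zero, is \emph{balanced} if it is orthogonal to $\nabla\one_W$ for all contours $\partial W\subset\Gamma$. The restriction of a divergence free field is balanced.

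\begin{proposition}\label{prop:crude}
Let $|\Gamma|\le m$. Every balanced field agrees on $\Gamma$ with exactly one element of $\K_\Gamma$. Every $w\in\K_\Gamma$ equals $K\mu$ for some balanced $\mu$, and for each such $\mu$,
\[
 \|w\|_2\le Cm^{3/2}\max_\Gamma|w|,\qquad\|\mu\|_1\le Cm^3\max_\Gamma|w|.
\]
\end{proposition}

Let $w^\Gamma\in\K_\Gamma$ agree with $\xi$ on $\Gamma$. Then $\hat\jmath^{\,\Gamma}=\xi-w^\Gamma$ is the force field in the infinite lattice with crack $\Gamma$. We call $\Rel(\Gamma)=\|w^\Gamma\|_2^2$ the \emph{released energy}. The field $w^{\Gamma\cup\{e\}}-w^\Gamma$ is divergence free and vanishes on $\Gamma$, so it is orthogonal to $\K_\Gamma$. Its value at $e$ is $\hat\jmath^{\,\Gamma}_e$. Hence
\begin{equation}\label{increment}
 \Rel(\Gamma\cup\{e\})-\Rel(\Gamma)\ge|\hat\jmath^{\,\Gamma}_e|^2.
\end{equation}

For $s\ge1$, the \emph{$s$-core} of $\Gamma$ is the union of its components with more than $s$ bonds.

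\begin{proposition}\label{prop:release}
If the $s$-core of $\Gamma$ has $n$ bonds, then
\[ \Rel(\Gamma)\le C\big(n^{d/(d-1)}+s^2|\Gamma|\big).\]
\end{proposition}

The first constant does not deteriorate with $s$. This is what gives \eqref{law} without logarithmic corrections.

Distances between bonds are measured between their midpoints. A set of bonds is \emph{$D$-connected} if it is connected by steps of length at most $D$. The maximal $D$-connected subsets of $\Gamma$ are its \emph{$D$-clusters}. Fix $a=a(d)$ such that a ball of radius $D$ contains at most $a-1$ points at mutual distances greater than $D$. Sets of diameter at most $L/4$ in the torus are identified with subsets of $\Z^d$.

\begin{proposition}\label{prop:local}
Let $m\ge\log L$ be large, $D=m^{6/d}$ and $amD\le L/4$. Let $\Gamma$ be a set of bonds of the torus whose $D$-clusters have at most $m$ bonds. Then $S(\Gamma)\ge1-Cm^{-3}$. If $Y$ is a $D$-connected set with $|Y|\le am$ and $\operatorname{dist}(Y,\Gamma\setminus Y)>D$, then
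\[ |j^\Gamma_e-\hat\jmath^{\,\Gamma\cap Y}_e|\le1\quad\text{for all }e\in Y.\]
\end{proposition}

\subsection{Cracks in a plane}

For $k>0$ and $A\subset P$, let $U^{A,k}$ solve
\begin{equation}\label{planar}
 (\A+k\one_{P\setminus A})U=L\one_{P^*}.
\end{equation}
By the maximum principle, $U^{A,k}$ is positive and increases with $A$. Moreover
\begin{equation}\label{intact}
 U^{\emptyset,k}(x)=q\,(x_d-1+1/k),\qquad q=\frac L{L-1+2/k}\in[\tfrac12,2]\quad\text{for large }L.
\end{equation}

Identify $P$ with the bonds of the torus between the layers $0$ and $1$. For $\Gamma=A\subset P$, the minimizer $u$ is unique up to a constant. It can therefore be chosen odd under the reflection $x_d\mapsto1-x_d$. Then $x_d-\frac12+u$ solves \eqref{planar} on $H$ with $k=2$, so
\begin{equation}\label{reflect}
 j^A=2U^{A,2}\quad\text{on }P\setminus A.
\end{equation}
Clearly $A=P$ severs the sample, and by \eqref{reflect} no smaller $A$ does. We write $Q_R(x)=\{y\in P:|y-x|_\infty<R\}$ for integers $R\ge1$.

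\begin{proposition}\label{prop:dissip}
Let $R\le L/8$ and $\delta>0$. Suppose that every cube $Q_R(x)$ contains at least $\delta R^{d-1}$ sites of $P\setminus A$. Then, with $C=C(d,k,\delta)$:
\begin{itemize}
\item[(i)] $U^{A,k}(y)\le CR+2y_d$ for all $y\in H$.
\item[(ii)] If $x_1,\dots,x_T$ is any enumeration of $A$ and $A_t=\{x_1,\dots,x_t\}$, then for every $x\in P$,
\[\sum_{t:\,x_t\in Q_R(x)}U^{A_{t-1},k}(x_t)^2\le CR^d.\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:runaway}
For $k>0$ there are $\varepsilon,c>0$ such that the following holds for large $L$. Let $U\ge0$ solve $\A U+\one_Pf=L\one_{P^*}$, where
\[ 0\le f_x\le k\min\{U(x),\ \theta_x^3\,U(x)^{-2}\}\quad\text{for }x\in P.\]
Suppose that for some $x_0\in P$,
\begin{equation}\label{seed}
 0\le\theta_x\le\varepsilon(1+|x-x_0|_\infty)^{1/2}\quad\text{for all }x\in P.
\end{equation}
Then $\min_PU\ge cL$.
\end{proposition}

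\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bulk}}\label{sec:bulkproof}

Let $N$ be a large integer with $\log L\le N\le L^{1/9}$. For (i) and (iii), choose $b\in(0,\frac1{d-1})$ with $12(1+b)<\kappa b$, which is possible because $\kappa>12d$, and put $m=\lceil N^{1+b}\rceil$. For (ii), put $m=N$. In both cases let $D=m^{6/d}$. Then $m\le N^2$ and $amD\le aN^8\le L/4$. Choose $s\le C\log m$ such that a ball of radius $amD$ contains at most $e^s$ bonds.

\step1 Large clusters are not weak.

By (R3), $\mathbb E[e^{-\lambda\tau^2}]\le C\lambda^{-\kappa/2}$ for $\lambda>0$. So every set $Y$ of $n$ bonds satisfies
\begin{equation}\label{chernoff}
 \PP\Big(\sum_{e\in Y}\tau_e^2\le n/\lambda\Big)\le(C\lambda^{-\kappa/2})^n.
\end{equation}
In a graph of maximal degree $\Delta$, at most $(e\Delta)^n$ connected sets of $n$ vertices contain a given vertex. Hence there are at most $CL^d(Cm^6)^n$ sets of $n$ bonds that are $D$-connected.

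Next we count the sets of $n$ bonds that lie in a given ball of radius $amD$ and have only components with more than $s$ bonds. There are at most $2^n$ choices for the list of component sizes. There are at most $(e^s)^{n/s}$ choices for one bond in each component, and at most $C^n$ choices for the shapes. This gives at most $C^n$ sets.

By \eqref{chernoff} and a union bound, there is a constant $C_1$ such that the following two statements hold with probability at least $1-CL^de^{-N}$.
\begin{itemize}
\item[(a)] Every $D$-connected set $Y$ with $|Y|\ge m$ satisfies $\sum_Y\tau_e^2\ge m^{1-12/\kappa}/C_1$.
\item[(b)] Every $D$-connected set $Y$ with $|Y|\le am$, whose $s$-core has at least $N$ bonds, satisfies $\sum_Y\tau_e^2\ge N/C_1$.
\end{itemize}
We work on this event in Steps 2 and 3.

\step2 The first large cluster.

Call a $D$-cluster \emph{large} if it has at least $m$ bonds. For (i) and (iii), also call it large if its $s$-core has at least $N$ bonds. Consider a cascade at load $\sigma$, and suppose that a large cluster $Y$ appears for the first time in $\Gamma_T$.

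The set $Y$ consists of $e_T$ and at most $a-1$ clusters of $\Gamma_{T-1}$, so $|Y|\le am$. The bond $e_T$ is adjacent to a bounded number of components. So in cases (i) and (iii) the $s$-core of $Y$ has at most $C(N+s)$ bonds. In these cases $s^2m\le N^{d/(d-1)}$, and Proposition~\ref{prop:release} gives
\begin{equation}\label{relbound}
 \Rel(Y)+|Y|\le CN^{d/(d-1)}.
\end{equation}
In case (ii) we have $|Y|\le aN$, and \eqref{relbound} follows from Proposition~\ref{prop:release} with $s=1$.

For $t\le T$, the set $\Gamma_{t-1}$ has no large cluster, and $\Gamma_{t-1}\setminus Y$ has distance greater than $D$ from $Y$. If $e_t\in Y$, Proposition~\ref{prop:local} therefore yields
\[ \tau_{e_t}\le\sigma\big(|\hat\jmath^{\,\Gamma_{t-1}\cap Y}_{e_t}|+1\big).\]
We square, sum over these $t$, and use \eqref{increment} and \eqref{relbound}:
\begin{equation}\label{balance}
 \sum_{e\in Y}\tau_e^2\le2\sigma^2\big(\Rel(Y)+|Y|\big)\le C\sigma^2N^{d/(d-1)}.
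\end{equation}

\step3 Lower bounds on the strength.

In cases (i) and (iii), the choice of $b$ gives $m^{1-12/\kappa}\ge N$. By (a) or (b), the left-hand side of \eqref{balance} is at least $N/C_1$. Hence $\sigma\ge cN^{-\alpha}$. In case (ii), statement (a) gives $\sigma\ge cN^{-\alpha-6/\kappa}$ in the same way.

At smaller loads no cascade produces a large cluster. All components then have at most $m$ bonds, and $S\ge1-Cm^{-3}$ by Proposition~\ref{prop:local}. The choice $N=\lceil(d+2)\log L\rceil$ and the Borel--Cantelli lemma give the lower bounds in (i) and (ii), and the last assertion of the theorem.

For the right-hand inequality in (iii), take $N=\lfloor c'\sigma^{-2(d-1)}\rfloor$ with $c'$ small. Then $N^9\le L$. If $N\ge\log L$, the argument above gives $\PP(\sigma_L\le\sigma)\le CL^de^{-N}$. If $N<\log L$, this bound is trivial. The factor $C$ is absorbed in the exponent for small $\sigma$.

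\step4 Existence of a nucleus.

This step does not use (R3). For $x_0\in P$ and $\rho>0$, let $E(x_0,\rho)$ be the event that $\theta_x=\tau_x/\sigma$ satisfies \eqref{seed} for all $x\in P$ with $|x-x_0|_\infty\le\rho$. Since $|\log F|$ is nonincreasing,
\[
 -\log\PP(E(x_0,\rho))\le C\sum_{r\ge1}r^{d-2}\big|\log F(\varepsilon\sigma\sqrt r)\big|
 \le C\sigma^{-2(d-1)}\int_0^\infty t^{2d-3}|\log F(t)|\,dt.
\]
The integral is finite by (R1) and (R2). So $\PP(E(x_0,\rho))\ge\exp(-C\sigma^{-2(d-1)})$, uniformly in $\rho$.

Let $\sigma=C'(\log L)^{-\alpha}$, with $C'$ so large that this probability is at least $L^{-1/8}$. Take $\rho=L^{3/4}$. There are at least $cL^{1/4}$ independent events $E(x_0,\rho)$, so one of them occurs except with probability $\exp(-cL^{1/8})$. By (R1), except with probability $CL^{-d}$, all strengths are at most $L^{1/4}\le\varepsilon\sigma\sqrt\rho$. Both exceptional probabilities are summable. Thus, almost surely for large $L$,
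\begin{equation}\label{nucleus}
 \text{for every }\sigma\ge C'(\log L)^{-\alpha},\quad\theta=\tau/\sigma\text{ satisfies \eqref{seed} for some }x_0\in P.
\end{equation}

\step5 Upper bounds on the strength.

Suppose that $\theta=\tau/\sigma$ satisfies \eqref{seed}, with the constant $\varepsilon$ belonging to $k=2$. Break overloaded bonds of $P$, in any order, until none is left. Let $A$ be the resulting set and $U=U^{A,2}$. By \eqref{reflect}, $2U<\theta$ on $P\setminus A$. So $f=2U\one_{P\setminus A}$ satisfies the hypothesis of Proposition~\ref{prop:runaway}, and $U\ge cL$ on $P$. Since $\theta\le\varepsilon\sqrt L$, this forces $A=P$ for large $L$. Together with \eqref{nucleus}, this proves the upper bounds in (i) and (ii).

If $\tau$ is bounded, $E(x_0,C\sigma^{-2})$ already implies \eqref{seed}. The $L$ parallel cross-sections of the torus provide at least $cL^d\sigma^{2(d-1)}$ independent events of this kind. Absorbing the power of $\sigma$ in the exponential gives the left-hand inequality in (iii). \qed

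\subsection{Proof of Theorem~\ref{thm:interface}}

\step1 Small loads.

Choose $t_0>0$ with $4\delta:=\PP(\tau\ge t_0)>0$, and call a site \emph{strong} if $\tau_x\ge t_0$. Let $R=\lceil(C\log L)^{1/(d-1)}\rceil$ with $C$ large. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely for large $L$, every cube $Q_R(x)$ contains at least $3\delta R^{d-1}$ strong sites.

Fix $k>0$. Starting from $A=\emptyset$, add sites with $2\sigma U^{A,k}(x)\ge\tau_x$ to $A$, one at a time and in any order. Suppose that at some first moment a cube contains fewer than $2\delta R^{d-1}$ sites outside $A$. At that moment the hypothesis of Proposition~\ref{prop:dissip} still holds, and at least $\delta R^{d-1}$ strong sites of this cube belong to $A$. Part (ii) of that proposition gives
\[ \delta t_0^2R^{d-1}\le C\sigma^2R^d.\]
For $\sigma\le cR^{-1/2}$ this is impossible. The process then ends at a set $A\ne P$, and $U^{A,k}\le CR$ on $P$ by Proposition~\ref{prop:dissip}(i). With $k=2$, this is the first half of (iii).

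For (i), take $k=c_0$ and $\bar U=\sigma U^{A,c_0}$. On $P\setminus A$ we have $\bar U<\tau$, so $\tau J'(\bar U/\tau)\ge c_0\bar U$ by (LJ1). On $A$ the force is nonnegative. Thus $\bar U$ is a supersolution of \eqref{equil}, while $0$ is a subsolution. Let $\Lambda$ be the Lipschitz constant of $J'$. The map
\[ U\mapsto(\A+\Lambda\one_P)^{-1}\big(\sigma L\one_{P^*}+\one_P(\Lambda U-f(U))\big)\]
preserves order. Its iterates, started at $0$, increase to an equilibrium $U\le\bar U$.

\step2 Large loads.

If $U$ is an equilibrium, then by (LJ2) the function $U/\sigma$ satisfies the first hypothesis of Proposition~\ref{prop:runaway} with $k=C_0$ and $\theta=\tau/\sigma$. The second hypothesis is \eqref{nucleus}, whose proof works for any fixed $\varepsilon$. This gives (ii). The second half of (iii) was shown in Step 5 of Section~\ref{sec:bulkproof}. \qed

\subsection{Bulk cracks, proofs of Propositions~\ref{prop:crude}, \ref{prop:release} and \ref{prop:local}}

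We begin with two general observations. Write $\|\cdot\|_*$ for the $\ell^2$-norm on the bonds outside $\Gamma$.

\emph{Duality.} Let $h$ be a field on $\Gamma$ such that
\begin{equation}\label{dual}
 |\langle h,\nabla u\rangle|\le M\|\nabla u\|_*\quad\text{for all finitely supported }u.
\end{equation}
By the Riesz representation theorem, $h$ extends to a divergence free field $z$ with $\|z\|_*\le M$. Among the divergence free fields in $\ell^2$, the orthogonal complement of $\K_\Gamma$ consists of those that vanish on $\Gamma$. Projecting $z$ onto $\K_\Gamma$, we find that exactly one $w\in\K_\Gamma$ agrees with $h$ on $\Gamma$, and that $\|w\|_2^2\le M^2+\|h\|_2^2$.

\emph{Level sets.} For finitely supported $u$, let $S_t=\{u>t\}$ if $t>0$, and $S_t=\{u<t\}$ if $t<0$. Decompose $\partial S_t$ into contours as in Theorem~\ref{thm:contour}. For a contour $\gamma=\partial W$ put $\Phi_\gamma(h)=\langle h,\nabla\one_W\rangle$. The layer cake formula gives
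\begin{equation}\label{coarea}
 |\langle h,\nabla u\rangle|\le\int_{\mathbb R}\sum_{\gamma\subset\partial S_t}|\Phi_\gamma(h)|\,dt.
\end{equation}
For every set $B$ of bonds, it also gives
\begin{equation}\label{coarea2}
 \int_{\mathbb R}|(\partial S_t\cap B)\setminus\Gamma|\,dt=\sum_{e\in B\setminus\Gamma}|\nabla_eu|\le|B|^{1/2}\|\nabla u\|_*.
\end{equation}
Let $\Gamma^+$ be the set of bonds outside $\Gamma$ that are adjacent to $\Gamma$, so that $|\Gamma^+|\le C|\Gamma|$.

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Let $h$ be balanced. Contours contained in $\Gamma$ do not contribute to \eqref{coarea}. Any other contour that meets $\Gamma$ contains a bond of $\Gamma^+$, because it is connected. So the integrand in \eqref{coarea} is at most $\|h\|_1|\partial S_t\cap\Gamma^+|$. By \eqref{coarea2}, condition \eqref{dual} holds with $M=C\sqrt m\|h\|_1$. This proves the first assertion, and the extension $w$ satisfies
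\begin{equation}\label{ext}
 \|w\|_2\le C\sqrt m\,\|h\|_1.
\end{equation}
Applied to the restriction of a given $w\in\K_\Gamma$, this is the stated bound on $\|w\|_2$.

Since $K$ annihilates each $\nabla\one_W$, we may write $w=K\mu$ with $\mu$ balanced. Let $z\in\K_\Gamma$ agree with $\mu$ on $\Gamma$. By \eqref{ext}, $\|z\|_2\le Cm\|\mu\|_2$. Hence
\[ \|\mu\|_2^2=\langle\mu,z\rangle=\langle w,z\rangle\le Cm\|w\|_2\|\mu\|_2,\]
and $\|\mu\|_1\le\sqrt m\|\mu\|_2\le Cm^{3/2}\|w\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:release}]
Let $m=|\Gamma|$, let $\Gamma_c$ be the $s$-core, and let $\Gamma_s=\Gamma\setminus\Gamma_c$. It suffices to prove \eqref{dual} for $h=\xi\one_\Gamma$ with $M^2=C(n^{d/(d-1)}+s^2m)$. Put
\[ p(t)=|\partial S_t\setminus\Gamma|,\qquad p^+(t)=|\partial S_t\cap\Gamma^+|.\]
By \eqref{coarea2},
\begin{equation}\label{pplus}
 \int s\,p^+(t)\,dt\le Cs\sqrt m\,\|\nabla u\|_*.
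\end{equation}

\step1 Small components.

Let $\gamma\not\subset\Gamma$ be a contour. As $\gamma$ is connected, every component of $\Gamma$ that meets $\gamma$ is adjacent to a bond of $\gamma\cap\Gamma^+$. Each bond is adjacent to a bounded number of components. Therefore
\begin{equation}\label{small}
 |\gamma\cap\Gamma_s|\le Cs\,|\gamma\cap\Gamma^+|.
\end{equation}
The total flux of $\xi$ through any contour vanishes. Hence $\Phi_\gamma(h)=0$ if $\gamma\subset\Gamma$, and otherwise
\[
 |\Phi_\gamma(h)|\le\min\{|\gamma\cap\Gamma|,|\gamma\setminus\Gamma|\}\le Cs\,|\gamma\cap\Gamma^+|+X_\gamma,\qquad X_\gamma:=\min\{|\gamma\cap\Gamma_c|,|\gamma\setminus\Gamma|\}.
\]
Let $X(t)=\sum_{\gamma\subset\partial S_t}X_\gamma$. By \eqref{coarea} and \eqref{pplus}, it remains to show that $\int X\,dt\le M\|\nabla u\|_*$.

\step2 The case $d=2$.

Let $B$ be the set of bonds $e$ such that, for some $r\ge1$, the ball of radius $r$ around $e$ contains at least $r/2$ bonds of $\Gamma_c$. By Vitali's covering lemma, $B$ is covered by the triples of disjoint such balls. Their radii sum to at most $2n$, so $|B|\le Cn^2$.

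A contour $\gamma\not\subset\Gamma$ is a cycle in the dual lattice. Orient it and form pairs as follows. As long as unpaired bonds remain both in $\Gamma_c$ and outside $\Gamma_c$, choose an unpaired bond in $\Gamma_c$ whose next unpaired bond lies outside $\Gamma_c$, and pair the two. This produces at least $X_\gamma$ pairs. The arc from the first bond of a pair to the second is a union of pairs, so half of its bonds lie in $\Gamma_c$. The second bond therefore belongs to $B\setminus\Gamma_c$. With \eqref{small} we get
\[ X_\gamma\le|(\gamma\cap B)\setminus\Gamma|+Cs\,|\gamma\cap\Gamma^+|.\]
Now \eqref{coarea2} and \eqref{pplus} give the claim.

\step3 The case $d\ge3$.

We use $X(t)\le\min\{n,p(t)\}$ and consider $t>0$; negative levels are treated in the same way. Since the sets $S_t$ are nested, \eqref{coarea2} implies, for every $v>0$,
\begin{equation}\label{nested}
 \int_{\{t>0:\,|S_t|\le v\}}p(t)\,dt\le C\sqrt v\,\|\nabla u\|_*.
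\end{equation}
Let $V=C_2(n^{d/(d-1)}+sm)$ with $C_2$ large. The levels with $|S_t|\le V$ are controlled by \eqref{nested}. The levels with $sp^+(t)\ge n$ are controlled by \eqref{pplus}.

Let $t$ be one of the remaining levels. Each site of $S_t$ is enclosed by a contour of $\partial S_t$, so the isoperimetric inequality gives $|S_t|\le C\sum_\gamma|\gamma|^{d/(d-1)}$. A contour contained in $\Gamma_s$ lies in one component, and all such contours contribute at most $Csm$. By \eqref{small}, the other contours have total size at most $p(t)+n+Csp^+(t)\le p(t)+Cn$. Thus
\[ |S_t|\le C\big(p(t)^{d/(d-1)}+n^{d/(d-1)}+sm\big).\]
Since $|S_t|>V$ and $C_2$ is large, it follows that $p(t)\ge c|S_t|^{(d-1)/d}$.

Let $I_i$ be the set of remaining levels with $2^iV<|S_t|\le2^{i+1}V$, for $i\ge0$. By \eqref{nested},
\[ |I_i|\le C(2^iV)^{\frac12-\frac{d-1}d}\|\nabla u\|_*.\]
The exponent is negative because $d\ge3$. As $n\le V^{(d-1)/d}$, the remaining levels contribute at most $n\sum_i|I_i|\le C\sqrt V\|\nabla u\|_*$.
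\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $j^\Gamma=\xi-K_L\sum_i\mu_i$ as in \eqref{dipole}, with $\mu_i$ supported in the $i$-th $D$-cluster $Y_i$. If $\partial W\subset Y_i$ is a contour, then $\nabla\one_W$ is also a gradient on the torus. So we may take each $\mu_i$ balanced. Let $M=\max_i\|\mu_i\|_1$.

Fix a bond $e$. In each cluster at distance greater than $D$ from $e$, choose a bond closest to $e$. These bonds have mutual distances greater than $D$. Theorem~\ref{thm:kernel} therefore gives
\begin{equation}\label{far}
 \sum_{i:\,\operatorname{dist}(e,Y_i)>D}|K_L\mu_i(e)|\le CMD^{-d}\log L\le CMm^{-5}.
\end{equation}
On $Y_i$ we have $j^\Gamma=0$, that is,
\[ K\mu_i=\xi-\sum_{l\ne i}K_L\mu_l-(K_L-K)\mu_i.\]
By \eqref{far} and Theorem~\ref{thm:kernel}, $|K\mu_i|\le1+CMm^{-5}$ on $Y_i$. Proposition~\ref{prop:crude} yields $M\le Cm^3(1+Mm^{-5})$. Hence $M\le Cm^3$ for large $m$.

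There are at most $C(L/D)^d$ clusters, and $\|j^\Gamma\|_2^2=\langle\xi,j^\Gamma\rangle$. So
\[ 1-S(\Gamma)=L^{-d}\sum_i\langle\xi,\mu_i\rangle\le CMD^{-d}\le Cm^{-3}.\]

Finally, $\Gamma\cap Y$ is a union of at most $am$ clusters. Let $\mu'$ be the sum of their $\mu_i$, so that $\|\mu'\|_1\le Cm^4$. By \eqref{far}, Theorem~\ref{thm:kernel} and $L^d\ge m^6$,
\[ |j^\Gamma-\xi+K\mu'|\le Cm^{-2}\quad\text{on }Y.\]
In particular, $K\mu'-w^{\Gamma\cap Y}\in\K_{\Gamma\cap Y}$ is bounded by $Cm^{-2}$ on $\Gamma\cap Y$. By Proposition~\ref{prop:crude}, its $\ell^2$-norm is at most $Cm^{-1/2}$. Hence $|j^\Gamma-\hat\jmath^{\,\Gamma\cap Y}|\le Cm^{-1/2}\le1$ on $Y$.
\end{proof}

\subsection{Planar cracks, proofs of Propositions~\ref{prop:dissip} and \ref{prop:runaway}}

For $x\in P$ let $B_R(x)=\{y\in H:|y'-x'|_\infty<R,\ y_d\le R\}$. The \emph{boundary} of such a box consists of the sites of $H$ outside it that have a neighbour in it.

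\begin{proof}[Proof of Proposition~\ref{prop:dissip}]
(i) Let $U=U^{A,k}$. The function $U-U^{\emptyset,k}$ is nonnegative and is annihilated by $\A$ outside $P$. So it attains its maximum $M$ at some $x\in P$. By \eqref{intact}, it suffices to show $M\le CR$.

Let $h$ solve $-\Delta_Hh=\one_{Q_R(x)\setminus A}$ in $B_{2R}(x)$, with $h=0$ outside. Comparison with $2R+1-y_d$ gives $0\le h\le2R$. Even reflection across $y_d=\frac12$ and Theorem~\ref{thm:green} give $h(x)\ge c\delta R$.

Put $\vartheta=\min\{1/(4R),k/2\}$ and $g=1-\vartheta h\ge\frac12$. Then $(\A+k\one_{P\setminus A})g\ge0$ in $B_{2R}(x)$. On the boundary of this box, $g=1$ and $U\le M+CR$. The maximum principle gives
\[ M\le U(x)\le(M+CR)\,g(x)\le(M+CR)(1-c),\]
so $M\le CR$.

(ii) Let $U_t=U^{A_t,k}$, and let $G_t$ be the inverse of $\A+k\one_{P\setminus A_t}$. The matrices $G_t$ are symmetric and nonnegative, and their entries increase with $t$. From \eqref{planar},
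\begin{equation}\label{update}
 U_t-U_{t-1}=k\,U_{t-1}(x_t)\,G_t(\cdot,x_t)\ge0.
\end{equation}
By (i), there is $M\le CR$ such that $U_t\le M$ on $B:=B_{2R}(x)$ for all $t$.

Let $z=x_t\in Q_R(x)$ and
\[ \psi(y)=MR^{-2}\big(|y'-z'|^2+y_d(y_d-1)\big).\]
Then $\psi(z)=0$, and $\Delta_H\psi=2dMR^{-2}$ in $B_R(z)$. On the boundary of $B_R(z)$, which lies in $B$, we have $\psi\ge M\ge U_{t-1}$. The maximum principle gives $U_{t-1}-\psi\le2dMR^{-2}G_{t-1}\one_B$ in $B_R(z)$. We evaluate at $z$, multiply by $U_{t-1}(z)$, and use \eqref{update}:
\[ U_{t-1}(z)^2\le CMR^{-2}\sum_{y\in B}\big(U_t(y)-U_{t-1}(y)\big).\]
All increments are nonnegative. Summing over $t$ gives the bound $CM^2R^{-2}|B|\le CR^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runaway}]
We take $x_0$ as the origin of $P$ and write $Q_r=Q_r(x_0)$ and $V_0=U^{\emptyset,k}$. The bound $f\le kU$ has two consequences. First, $U\ge V_0\ge c$ on $P$, by the maximum principle. Second, the equation at $x\in P$ gives
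\begin{equation}\label{harnack}
 U(x)\ge U(y)/(2d-1+k)\quad\text{for neighbours }x,y\in P.
\end{equation}

\step1 A self-sustaining crack.

Let $1\le r\le L/16$ and $T=c_1\sqrt r$, with $c_1$ small. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(t)=k\min\{t,T^3t^{-2}\}$. Then $\Psi\ge0$, and $\Psi(t)\le\frac32kT^2$ for $t\ge0$. Let $v_r$ minimize
\[
 \mathcal F(v)=\tfrac12\langle v,\A v\rangle-L\sum_{P^*}v+\sum_{Q_r}\Psi(v)+\frac k2\sum_{P\setminus Q_r}v^2.
\]
It solves
\begin{equation}\label{EL}
 \A v_r+\one_{Q_r}\Psi'(v_r)+k\one_{P\setminus Q_r}v_r=L\one_{P^*}.
\end{equation}
Since $\Psi'(t)\le kt$, we have $v_r\ge V_0>0$. Hence $\Psi'(v_r)\ge0$, and so $v_r\le U^{Q_r,k}$. Proposition~\ref{prop:dissip}(i), with $R=2r$ and $\delta=1$, gives $v_r\le Cr$ on $P$.

For a bound from below, recall from \eqref{intact} that $kV_0=q$ on $P$. Expanding around $V_0$, we find a constant $\mathcal F_0$ such that, for all $w$,
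\[
 \mathcal F(V_0+w)=\mathcal F_0+\tfrac12\langle w,\A w\rangle+\frac k2\sum_{P\setminus Q_r}w^2+\sum_{Q_r}\Big(\Psi(V_0+w)-qw-\frac k2V_0^2\Big).
\]
The test function $w(x)=\beta\,(r+1-|x'|_\infty-x_d)_+$ gives
\[ \min\mathcal F\le\mathcal F_0+(C\beta^2-c\beta+Cc_1^2)\,r^d\le\mathcal F_0-cr^d,\]
if first $\beta$ and then $c_1$ are chosen small. The same expansion shows that $\mathcal F(v_r)\ge\mathcal F_0-q\sum_{Q_r}v_r$. Altogether,
\begin{equation}\label{height}
 c_2r\le\max_{Q_r}v_r\le C_3r.
\end{equation}

\step2 Sliding.

Fix $c_3\le c_2/2$ such that $U\ge c_3$ on $P$, and let $\Lambda=\max\{2d-1+k,\ C_3/c_3\}$. For $y\in P$, let $v^y$ be the lateral translate of $v_r$ by $y$. Assume that
\begin{equation}\label{weak}
 \theta\le\Lambda^{-2/3}T\quad\text{on }Q_r(y).
\end{equation}
We claim that
\begin{equation}\label{improve}
 U\ge v^y/\Lambda\text{ on }Q_r(y)\quad\Longrightarrow\quad U\ge v^y\text{ on }H.
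\end{equation}
At the sites of $Q_r(y)$ where $v^y>T$, we have
\[ f\le k\theta^3U^{-2}\le kT^3(v^y)^{-2}=\Psi'(v^y).\]
Let $Z$ be the set of all other sites of $P$. On $Z$ we have $f\le kU$, while the force acting on $v^y$ in \eqref{EL} is $kv^y$. Hence $(\A+k\one_Z)(U-v^y)\ge0$, and \eqref{improve} follows from the maximum principle.

If $U\ge v^y$ and $\tilde y\in P$ is a neighbour of $y$, then $U\ge v^{\tilde y}/\Lambda$ on $P$ by \eqref{harnack}. So the inequality $U\ge v^y$ propagates through any connected set of points $y$ that satisfy \eqref{weak}.

\step3 Induction over scales.

Let $\varepsilon=c_1\Lambda^{-2/3}/5$. By \eqref{seed}, $\theta_x\le\Lambda^{-2/3}T$ whenever $1+|x|_\infty\le25r$. We show that $U\ge c_3r$ on $Q_r$ for $r=1,2,4,\dots$, as long as $r\le L/16$. The case $r=1$ holds by the choice of $c_3$.

Suppose that the bound holds for $r$. By \eqref{height}, $U\ge v_r/\Lambda$ on $Q_r$. By Step 2, $U\ge v^y$ for all $y\in Q_{3r}$. Each point of $Q_{2r}$ is a translate, by such a $y$, of a point of $Q_r$ at which the maximum in \eqref{height} is attained. Hence $U\ge c_2r\ge2c_3r$ on $Q_{2r}$.

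At the last scale we have $r>L/32$, and \eqref{weak} holds for every $y\in P$. The same argument then gives $U\ge c_2r\ge c_2L/32$ on all of $P$.
\end{proof}

\appendix
\section{Appendix}

\begin{theorem}[Contours, {\cite{Timar}}]\label{thm:contour}
Every contour in $\Z^d$ is connected for the adjacency relation of Section~\ref{sec:main}. For $d=2$ it is a cycle of the dual lattice. For every finite $S\subset\Z^d$ one has $\one_S=\sum_i\pm\one_{W_i}$, where the $\partial W_i$ are disjoint contours with union $\partial S$.
\end{theorem}

The first statement is the connectivity of minimal cutsets, since the unit squares generate the cycle space. For the last one, take as $W_i$ each connected component of $S$ with its holes filled, and each of these holes.

\begin{theorem}[Projection kernels]\label{thm:kernel}
For bonds $e,e'$ of $\Z^d$ one has $|K(e,e')|\le C(1+|e-e'|)^{-d}$. If $|e-e'|_\infty\le L/2$, then $|K_L(e,e')-K(e,e')|\le CL^{-d}$.
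\end{theorem}

\begin{proof}
The kernel of $I-K$ is the time integral of mixed second differences of the discrete heat kernel $p_t$. The same holds for $I-K_L$ and the periodized kernel $p_t^L$. We use the standard bounds
\[
 |\nabla\nabla p_t(x)|\le C(1+t)^{-\frac d2-1}e^{-c|x|/(1+\sqrt t)},\qquad
 |\nabla\nabla p_t^L|\le CL^{-d-2}e^{-ct/L^2}\quad(t\ge L^2),
\]
which follow from the Fourier representations. Integrating the first bound gives the first claim. For the second claim, the periodic images contribute $O(L^{-d})$ for $t\le L^2$, and each of the two kernels contributes $O(L^{-d})$ for $t\ge L^2$.
\end{proof}

\begin{theorem}[Green function, see {\cite[Chapters 4 and 6]{LL}}]\label{thm:green}
Let $G$ be the Dirichlet Green function of a box in $\Z^d$ with side lengths at most $4R$. If $x$ and $y$ have distance at least $R$ from the complement of the box, then $G(x,y)\ge cR^{2-d}$.
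\end{theorem}

\end{document}
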